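\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\epf}{\hfill{$\square$}\medskip}

\begin{document}

\title[Centrally symmetric tilings of a hexagon with a bowtie removed]
{Centrally symmetric tilings of a hexagon with a bowtie removed: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu found product formulas for the number of centrally symmetric lozenge
tilings of a hexagon with a central bowtie-shaped hole, and proved them by
induction, using a variant of graphical condensation. We give a short direct
proof. Cutting the region along an axis produces, term by term, the expansion
of a product of two rectangular Schur functions. In every case the count is
therefore the product of the numbers of tilings of two hexagons without holes.
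\end{abstract}

\maketitle

\section{Introduction}

By a theorem of MacMahon \cite{MacM}, an $x\times y\times z$ box contains
\begin{equation}
P(x,y,z)=\prod_{i=1}^x\prod_{j=1}^y\prod_{l=1}^z\frac{i+j+l-1}{i+j+l-2}
\label{eaa}
\end{equation}
plane partitions. These can be viewed as the lozenge tilings\footnote{ A
lozenge consists of two adjacent unit triangles of the triangular lattice, and
a tiling is a partition of a region into lozenges.} of a hexagon with sides
$x,y,z,x,y,z$ (see \cite{DT}). The centrally symmetric tilings correspond to
the self-complementary plane partitions, which Stanley \cite{Sta} counted.

Ciucu and Krattenthaler \cite{CK} extended \eqref{eaa} to hexagons with a
four-lobed hole, called a shamrock. A centrally symmetric shamrock is a
bowtie, and Ciucu \cite{Ciu} extended Stanley's result to hexagons with a
central bowtie removed. His proof first establishes new variants of Kuo's
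graphical condensation \cite{Kuo}, which give a recurrence involving eight
regions. It then treats several families of base cases, and ends with a
verification that the product formulas satisfy the recurrence. Later work
\cite{Fern}\cite{Lai}\cite{Byun} determines ratios of such tiling numbers for
more general holes; in \cite{Fern} the denominator is the bowtie count, which
is taken from \cite{Ciu}.

The purpose of this paper is to give a simpler proof of the main results of
\cite{Ciu}, Theorems 4 and 5 there (Theorems \ref{tbc} and \ref{tbd} below).
We show that each of the three formulas is a product of two MacMahon numbers
(Theorem \ref{tbb}), and we prove this factorization for all three at once.
The proof uses no condensation and no induction, so there are no base cases
and no recurrence to verify. Besides \eqref{eaa}, it relies only on the
classical encoding of tilings by tableaux and on basic properties of skew
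Schur functions.

The idea of recognizing the count as a product of two rectangular Schur
functions is Stanley's \cite{Sta}; his two rectangles are equal, or differ by
one row or one column. The closest earlier work is that of Eisenk\"olbl
\cite{Eis}. She lets the widths differ arbitrarily and the heights by at most
one, and so counts centrally symmetric tilings with a barrier along the axis.
Her result includes the case $k=1$ of Theorems \ref{tbc} and \ref{tbd}(a). The
dissection along the axis that we use also appears in Byun \cite{Byun}. What
we add is the observation that a bowtie with lobes of any size $k$ corresponds
to two rectangles that differ by $k$ (or $k+1$) in \emph{both} directions.

\section{Statement of main results}

We write $s_\lambda$ for the Schur function of the partition $\lambda$, and
$(a^b)$ for the rectangular partition with $b$ parts equal to $a$. Parts equal
to zero are ignored. We begin with the identity behind the enumeration.

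\begin{theo}
\label{tba}
For integers $a\geq c\geq0$ and $b\geq d\geq0$ we have
\begin{equation}
s_{(a^b)}\,s_{(c^d)}=\sum_{\beta\subseteq(c^d)}s_{\widehat\beta},
\label{eba}
\end{equation}
where
\begin{equation}
\widehat\beta=(a+c-\beta_d,\dotsc,a+c-\beta_1,\,
\underbrace{a,\dotsc,a}_{b-d},\,\beta_1,\dotsc,\beta_d).
\label{ebb}
\end{equation}
\end{theo}

\noindent
\textsc{Remark 1.} This identity is known; see Okada \cite{Oka}, and
\cite{Sta}\cite{Eis} for special cases. So that no part of the work is left to
a citation, we prove it in Section 3 by a short argument of a standard kind,
which does not need the Littlewood--Richardson rule.

\medskip
Next we describe the regions of \cite{Ciu}, rotated so that the sides of
length $y$ are horizontal. Let $x,y,z,k$ be non-negative integers with
$k\leq x,y,z$, and with $x$ and $z$ of the same parity. Let $H$ be the lattice
hexagon whose sides, clockwise from the northwestern one, have lengths
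$x,y,z,x,y,z$. The horizontal line $\ell$ through its center is a lattice
line. We regard it as a number line with origin at the center.

If $x,y,z,k$ all have the same parity, $B_{x,y,z,k}$ is obtained from $H$ by
removing the up-pointing triangle with base $[0,k]$ and its image through the
center (see Figure \ref{fba}). If $y$ and $x$ have opposite parities,
$B'_{x,y,z,k}$ is obtained by removing the up-pointing triangle with base
$[\frac12,k+\frac12]$ and its image through the center. We call the removed
triangles \emph{lobes}; their outer edges are parallel to the sides of length
$z$. For a region $R$, let $\M(R)$ be the number of its lozenge tilings, and
$\M_\odot(R)$ the number of centrally symmetric ones.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.6cm,y=0.52cm]
\fill[gray!45] (0,0)--(2,0)--(1,2)--cycle;
\fill[gray!45] (0,0)--(-2,0)--(-1,-2)--cycle;
\draw[thick] (-2,6)--(4,6)--(6,2)--(2,-6)--(-4,-6)--(-6,-2)--cycle;
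\draw[dashed] (6,2)--(7,0);
\draw (-7,0)--(8,0) node[right]{$\ell$};
\foreach \t in {-5,...,7} {\draw (\t,-0.1)--(\t,0.1);}
\foreach \t in {-4,3}
  {\draw[thick] (\t,0)--++(0.5,1)--++(0.5,-1)--++(-0.5,-1)--cycle;}
\foreach \t/\w in {-4.5/0,-3.5/1,-2.5/0,-1.5/0,-0.5/0,0.5/1,1.5/1,2.5/0,3.5/1,4.5/0,5.5/1,6.5/1}
  {\node at (\t,-0.35) {\scriptsize\w};}
\node at (-4.6,2.3) {$x$};
\node at (1,6.6) {$y$};
\node at (5.6,4.2) {$z$};
\end{tikzpicture}
\caption{\label{fba} The region $B_{8,6,4,2}$, a symmetric choice of lozenges
crossing $\ell$, and the word $w$ associated with it in Section 4. The dashed
segment completes the upper half of the hexagon to a trapezoid.}
\end{figure}

\begin{theo}
\label{tbb}
Let $R$ be $B_{x,y,z,k}$ or $B'_{x,y,z,k}$, and set
\begin{equation}
(p,q)=
\begin{cases}
(k,k)&\text{if $R=B_{x,y,z,k}$},\\
(k+1,k)&\text{if $R=B'_{x,y,z,k}$ and $k\equiv x\pmod 2$},\\
(k,k+1)&\text{if $R=B'_{x,y,z,k}$ and $k\equiv y\pmod 2$}.
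\end{cases}
\label{ebc}
\end{equation}
Then
\begin{equation}
\M_\odot(R)=
P\left(\frac{x+q}{2},\frac{y+p}{2},\frac{z-q}{2}\right)
P\left(\frac{x-q}{2},\frac{y-p}{2},\frac{z+q}{2}\right).
\label{ebd}
\end{equation}
\end{theo}

Writing out \eqref{ebd} gives Ciucu's formulas. As usual,
$(t)_j=t(t+1)\cdots(t+j-1)$.

\begin{theo}[{\cite[Theorem 4]{Ciu}}]
\label{tbc}
If $x,y,z,k$ have the same parity and $0\leq k\leq x,y,z$, then
\begin{align}
\M_{\odot}(B_{x,y,z,k})={}&P\left(\frac{y+k}{2},\frac{z-k}{2},k\right)
\prod_{i=1}^{(y-k)/2}\frac{\left(\frac{x-k}{2}+i\right)_k}{(i)_k}
\nonumber\\
&\times\prod_{i=1}^{(z-k)/2}
\frac{\left(\frac{x+k}{2}+i\right)_{(y-k)/2}}{(k+i)_{(y-k)/2}}\,
\frac{\left(\frac{x+k}{2}+i\right)_{(y+k)/2}}{(k+i)_{(y+k)/2}}.
\label{ebe}
\end{align}
\end{theo}

\begin{theo}[{\cite[Theorem 5]{Ciu}}]
\label{tbd}
Let $0\leq k\leq x,y,z$, and let $y$ have parity opposite to that of $x$
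and $z$.

{\rm (a)} If $k$ has the parity of $x$, then
\begin{align}
\M_{\odot}(B'_{x,y,z,k})={}&P\left(\frac{y+k+1}{2},\frac{z-k}{2},k\right)
\prod_{i=1}^{(y-k-1)/2}\frac{\left(\frac{x-k}{2}+i\right)_k}{(i)_k}
\nonumber\\
&\times\prod_{i=1}^{(z-k)/2}
\frac{\left(\frac{x+k}{2}+i\right)_{(y-k-1)/2}}{(k+i)_{(y-k-1)/2}}\,
\frac{\left(\frac{x+k}{2}+i\right)_{(y+k+1)/2}}{(k+i)_{(y+k+1)/2}}.
\label{ebf}
\end{align}

{\rm (b)} If $k$ has the parity of $y$, then
\begin{align}
\M_{\odot}(B'_{x,y,z,k})={}&P\left(\frac{y+k}{2},\frac{z-k-1}{2},k+1\right)
\prod_{i=1}^{(z-k-1)/2}\frac{\left(\frac{x+k+1}{2}+i\right)_k}{(k+i+1)_k}
\nonumber\\
&\times\prod_{i=1}^{(y-k)/2}
\frac{\left(\frac{x-k-1}{2}+i\right)_{(z+k+1)/2}}{(i)_{(z+k+1)/2}}\,
\frac{\left(\frac{x+k+1}{2}+k+i\right)_{(z-k-1)/2}}{(2k+i+1)_{(z-k-1)/2}}.
\label{ebg}
\end{align}
\end{theo}

\noindent
\textsc{Remark 2.} Formula \eqref{ebg} corrects two misprints in the arXiv
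version of \cite[Theorem 5(b)]{Ciu}. There the first product starts at $i=0$,
and the last denominator has subscript $(z+k+1)/2$. Both corrections are
needed: the first misprint gives the value $3/2$ for $B'_{4,1,2,1}$, and the
second gives $1/2$ for $B'_{1,2,1,0}$. Each of these regions has exactly one
centrally symmetric tiling.

\section{Proof of Theorem \ref{tba}}

We use three textbook facts (see \cite[Sections 7.10, 7.12 and 7.15]{EC}).

\begin{enumerate}
\item[(i)] The generating function $s_{\lambda/\mu}(t_1,t_2,\dotsc)$ of the
semistandard tableaux of shape $\lambda/\mu$ is symmetric. It is taken to be
zero if $\mu\not\subseteq\lambda$.
\item[(ii)] The $s_\lambda$ form a basis of the symmetric functions. For the
scalar product in which this basis is orthonormal,
$\langle s_\mu f,s_\lambda\rangle=\langle f,s_{\lambda/\mu}\rangle$ for every
symmetric function $f$.
\item[(iii)] In $d$ variables, the $s_\lambda$ with more than $d$ rows vanish,
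and the others remain linearly independent.
\end{enumerate}

Let $\rho=(a^b)$ and $\sigma=(c^d)$. By (ii), the coefficient of $s_\lambda$
in $s_\rho s_\sigma$ is $\langle s_\sigma,s_{\lambda/\rho}\rangle$, so we may
assume that $\rho\subseteq\lambda$.

If $\lambda_{b+1}>a$, then column $a+1$ of $\lambda/\rho$ has at least
$b+1>d$ cells. Hence $s_{\lambda/\rho}$ vanishes in $d$ variables, and by
(iii) the coefficient is zero.

If $\lambda_{b+1}\leq a$, then $\lambda/\rho$ consists of a partition $\alpha$
to the right of $\rho$ and a partition $\beta$ below it. The two pieces share
no row or column, so $s_{\lambda/\rho}=s_\alpha s_\beta$. By (ii) again, the
coefficient is
\[
\langle s_\sigma,s_\alpha s_\beta\rangle
=\langle s_{\sigma/\beta},s_\alpha\rangle ,
\]
which is zero unless $\beta\subseteq\sigma$. For $\beta\subseteq\sigma$, a
half-turn takes $\sigma/\beta$ to the diagram of
$\beta^*=(c-\beta_d,\dotsc,c-\beta_1)$. Rotating tableaux and reversing the
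order of the alphabet, we see from (i) that $s_{\sigma/\beta}=s_{\beta^*}$.
So the coefficient is $1$ if $\alpha=\beta^*$, that is, if
$\lambda=\widehat\beta$, and it is $0$ otherwise.

Conversely, since $c\leq a$ and $d\leq b$, every $\beta\subseteq\sigma$ gives a
partition $\widehat\beta\supseteq\rho$ whose $(b+1)$st part is at most $a$.
This proves \eqref{eba}. \epf

\section{Proof of Theorem \ref{tbb}}

Let $N_n(\lambda)$ be the number of semistandard tableaux of shape $\lambda$
with entries at most~$n$. This is the value of $s_\lambda(t_1,\dotsc,t_n)$ at
$t_1=\cdots=t_n=1$. Subtracting $i$ from the entries in row $i$ of a
rectangular tableau, and rotating it by a half-turn, gives a boxed plane
partition. Thus
\begin{equation}
N_n\big((a^b)\big)=P(b,a,n-b)\qquad(n\geq b).
\label{eda}
\end{equation}

For a word $w$ in the letters $0$ and $1$, let $\lambda(w)$ be the partition
with one part for each $1$ in $w$, equal to the number of $0$'s to the left of
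that $1$. Write $\overline w$ for $w$ read backwards.

Consider a lattice trapezoid with top $y$, legs $n$ and base $y+n$. Label the
unit segments of its base by the letters of a word $w$, and make a \emph{dent}
at each $1$ by removing the up-pointing unit triangle on that segment. Call
the result $T(w)$. The trapezoid has $n$ more up-pointing than down-pointing
unit triangles, so $T(w)$ can be tiled only if $w$ has $n$ ones and $y$ zeros.
In that case it is classical (see \cite{CLP} or \cite[Theorem 2.3]{AF}) that
\begin{equation}
\M(T(w))=N_n(\lambda(w)).
\label{edb}
\end{equation}
(Number the rows of the trapezoid from the top. The path of lozenges starting
on the left leg in row $i$ ends at the $i$th dent from the right, after
$\lambda_i(w)$ horizontal steps. The rows in which these steps occur are the
entries in row $i$ of the tableau.)

\medskip
{\it Proof of Theorem \ref{tbb}.} Set $m=\min(x,z)$, $n=(x+z)/2$, and
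\begin{equation}
a=\frac{y+p}{2},\qquad b=\frac{x+q}{2},\qquad
c=\frac{y-p}{2},\qquad d=\frac{x-q}{2}.
\label{edc}
\end{equation}
By \eqref{ebc} we have $p\equiv y$ and $q\equiv x\equiv z\pmod 2$. Together
with $k\leq x,y,z$, this gives $p\leq y$ and $q\leq m$. So $a,b,c,d$ are
non-negative integers, and $n\geq b$.

A centrally symmetric tiling of $R$ amounts to a centrally symmetric set of
lozenges crossing $\ell$, together with an arbitrary tiling of what remains of
$R$ above $\ell$.

The part of $R$ above $\ell$ is a trapezoid with top $y$ and legs $n$, with two
triangular notches along its base (see Figure \ref{fba}). One notch is the
upper lobe. The other has side $|x-z|/2$, and lies in the right corner if
$x>z$ and in the left corner if $x<z$. A notch of side $j$ may be replaced by
$j$ consecutive dents, because these force lozenges that fill exactly the rest
of the notch. Each lozenge crossing $\ell$ makes one more dent, and there are
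no dents along the lower lobe. Hence $\M_\odot(R)$ is the sum of $\M(T(w))$
over all words with $n$ ones and $y$ zeros that have the form
\[
w=1^{(z-m)/2}\;u\;0^k\,\varepsilon\,1^k\;\overline u\;1^{(x-m)/2}.
\]
Here $\varepsilon$ is empty for $B_{x,y,z,k}$, and is the label of the central
segment for $B'_{x,y,z,k}$.

The two outer blocks contain $n-m$ ones, which leaves $m$ ones for
$u\,0^k\varepsilon1^k\,\overline u$. So for $B'_{x,y,z,k}$ we must have
$\varepsilon=0$ if $k\equiv m\pmod 2$, and $\varepsilon=1$ otherwise. In all
three cases $0^k\varepsilon1^k=0^p1^q$, and $u$ is an arbitrary word with $c$
zeros and $(m-q)/2$ ones.

Put $v=1^{(x-m)/2}u$, a word with $c$ zeros and $d$ ones. The words $w$ and
$v\,0^p1^q\,\overline v$ differ only in the number of leading ones, so they
give the same partition. By \eqref{edb},
\begin{equation}
\M_\odot(R)=\sum_v N_n\big(\lambda(v\,0^p1^q\,\overline v)\big),
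\label{edd}
\end{equation}
where $v$ runs over the words with $c$ zeros and $d$ ones that begin with
$(x-m)/2$ ones. This last condition can be dropped. It is void if $x\leq z$.
If $x>z$ and it fails, then fewer than $(x-z)/2=x-n$ of the $x$ ones in
$v\,0^p1^q\,\overline v$ precede the first zero. The partition then has more
than $n$ rows, and its term is zero.

The map $v\mapsto\beta=\lambda(v)$ is a bijection from the words with $c$
zeros and $d$ ones onto the partitions contained in $(c^d)$. In the word
$v\,0^p1^q\,\overline v$,
\begin{itemize}
\item the ones of $v$ give the parts $\beta_1,\dotsc,\beta_d$;
\item the $q=b-d$ middle ones each give the part $c+p=a$;
\item the ones of $\overline v$ give the parts $y-\beta_i=a+c-\beta_i$.
\end{itemize}
Thus $\lambda(v\,0^p1^q\,\overline v)$ is precisely the partition
$\widehat\beta$ of \eqref{ebb}. By \eqref{edd}, Theorem \ref{tba} and
\eqref{eda},
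\[
\M_\odot(R)=\sum_{\beta\subseteq(c^d)}N_n(\widehat\beta)
=N_n\big((a^b)\big)\,N_n\big((c^d)\big)=P(b,a,n-b)\,P(d,c,n-d).
\]
Since $n-b=(z-q)/2$ and $n-d=(z+q)/2$, this is \eqref{ebd}. \epf

\section{Proof of Theorems \ref{tbc} and \ref{tbd}}

It remains to match \eqref{ebd} with the stated products. Keep the notation
\eqref{edc} and set $e=(z-q)/2$, so that Theorem \ref{tbb} reads
$\M_\odot(R)=P(b,a,e)\,P(d,c,e+q)$. By \eqref{eaa}, $P$ is symmetric in its
arguments, and telescoping one of the three products gives
\begin{equation}
P(f,g,h)=\prod_{i=1}^g\frac{(f+i)_h}{(i)_h}.
\label{eea}
\end{equation}

{\it Proof of Theorems \ref{tbc} and \ref{tbd}{\rm(a)}.} Here $q=k$ and
$b=d+k$. The right hand sides of \eqref{ebe} and \eqref{ebf} both read
\[
P(a,e,k)\,\prod_{i=1}^{c}\frac{(d+i)_k}{(i)_k}\,
\prod_{i=1}^{e}\frac{(d+k+i)_c}{(k+i)_c}\,
\prod_{i=1}^{e}\frac{(b+i)_a}{(k+i)_a}.
\]
By \eqref{eea}, this equals
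\[
P(a,e,k)\,P(d,c,k)\,\frac{P(d,k+e,c)}{P(d,k,c)}\,\frac{P(b,e,a)}{P(k,e,a)}
=P(b,a,e)\,P(d,c,e+k),
\]
as required. \epf

{\it Proof of Theorem \ref{tbd}{\rm(b)}.} Here $q=k+1$ and $a=c+k$. The right
hand side of \eqref{ebg} reads
\[
P(a,e,q)\,\prod_{i=1}^{e}\frac{(b+i)_k}{(q+i)_k}\,
\prod_{i=1}^{c}\frac{(d+i)_{e+q}}{(i)_{e+q}}\,
\prod_{i=1}^{c}\frac{(b+k+i)_e}{(q+k+i)_e}.
\]
The last product is $\prod_{i=k+1}^{a}(b+i)_e/(q+i)_e$. So by \eqref{eea} the
expression equals
\[
P(a,e,q)\,\frac{P(b,e,k)}{P(q,e,k)}\,P(d,c,e+q)\,
\frac{P(b,a,e)\,P(q,k,e)}{P(q,a,e)\,P(b,k,e)}
=P(b,a,e)\,P(d,c,e+q),
\]
which completes the proof. \epf

\section{Concluding remarks}

We have shown that the centrally symmetric tilings of a hexagon with a central
bowtie removed are equinumerous with pairs of boxed plane partitions, and
that Ciucu's three formulas are instances of this one fact. For $k=0$ the
argument reduces to Stanley's. The condensation identities of \cite{Ciu},
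which are of independent interest, are neither used nor reproved here.

The proof also gives a weighted version. In the $j$th row of $R$ from the top,
$1\leq j\leq n$, give weight $t_j$ to each lozenge whose sides are parallel to
the sides of $H$ of lengths $x$ and $y$. Give all other lozenges weight $1$.
The bijection behind \eqref{edb} turns these weights into the usual weights of
tableaux. The generating function of the centrally symmetric tilings of $R$ is
therefore $s_{(a^b)}(t_1,\dotsc,t_n)\,s_{(c^d)}(t_1,\dotsc,t_n)$.

\begin{thebibliography}{99}

\bibitem{AF} A. Ayyer and I. Fischer, Bijective proofs of skew Schur
polynomial factorizations, {\it J. Combin. Theory Ser. A} {\bf 174} (2020),
105241.

\bibitem{Byun} S. H. Byun, A short proof of two shuffling theorems for tilings
and a weighted generalization, arXiv:1906.04533.

\bibitem{Ciu} M. Ciucu, Symmetries of shamrocks IV: The self-complementary
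case, {\it Proc. Amer. Math. Soc.} {\bf 149} (2021), 935--951;
arXiv:1906.02022v1. Theorem numbers refer to the arXiv version.

\bibitem{Fern} M. Ciucu, Centrally symmetric tilings of fern-cored hexagons,
arXiv:1906.02951.

\bibitem{CK} M. Ciucu and C. Krattenthaler, A dual of MacMahon's theorem on
plane partitions, {\it Proc. Natl. Acad. Sci. USA} {\bf 110} (2013),
4518--4523.

\bibitem{CLP} H. Cohn, M. Larsen and J. Propp, The shape of a typical boxed
plane partition, {\it New York J. Math.} {\bf 4} (1998), 137--165.

\bibitem{DT} G. David and C. Tomei, The problem of the calissons,
{\it Amer. Math. Monthly} {\bf 96} (1989), 429--431.

\bibitem{Eis} T. Eisenk\"olbl, A Schur function identity related to the
$(-1)$-enumeration of self-complementary plane partitions,
arXiv:math/0602401.

\bibitem{Kuo} E. H. Kuo, Applications of graphical condensation for
enumerating matchings and tilings, {\it Theoret. Comput. Sci.} {\bf 319}
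(2004), 29--57.

\bibitem{Lai} T. Lai, A shuffling theorem for centrally symmetric tilings,
arXiv:1906.03759.

\bibitem{MacM} P. A. MacMahon, {\it Combinatory Analysis}, vol. 2, Cambridge
University Press, 1916.

\bibitem{Oka} S. Okada, Applications of minor summation formulas to
rectangular-shaped representations of classical groups, {\it J. Algebra}
{\bf 205} (1998), 337--367.

\bibitem{Sta} R. P. Stanley, Symmetries of plane partitions, {\it J. Combin.
Theory Ser. A} {\bf 43} (1986), 103--113; erratum, {\bf 44} (1987), 310.

\bibitem{EC} R. P. Stanley, {\it Enumerative Combinatorics}, vol. 2, Cambridge
University Press, 1999.

\end{thebibliography}

\end{document}
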